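\documentclass{amsproc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{examples}{Examples}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\S{\mathbb{S}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cX{\mathcal{X}}
\def\la{\langle}
\def\ra{\rangle}
\def\ep{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Isolated singularities of maximal submanifolds]{Isolated singularities of maximal submanifolds in arbitrary dimension and codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasilinear elliptic system, isolated singularity, maximal submanifold, boundary regularity}
\subjclass[2020]{35J47, 35R35, 53C42, 53C50}

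\begin{abstract}
We classify the isolated singularities of spacelike graphs with zero mean curvature in the pseudo-Euclidean space $\R^{n,m}$, for all $n\geq 2$ and $m\geq 1$. The non-removable ones have a convergent expansion about a null cone, and they correspond bijectively to the real analytic spacelike spheres in the light cone.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 2$ and $m\geq 1$. The subject of this paper is the structure, near an isolated singular point, of the $\R^m$-valued solutions $u(x_1,\dots,x_n)$ of the quasilinear system
\begin{equation}\label{main}
\sum_{i,j=1}^n g^{ij}u_{x_ix_j}=0,\qquad (g^{ij})=(g_{ij})^{-1},\qquad g_{ij}=\delta_{ij}-u_{x_i}\cdot u_{x_j}.
\end{equation}
A $C^2$ solution is \emph{elliptic} if $\|Du\|<1$ in the operator norm. Elliptic solutions are real analytic. Their graphs are \emph{maximal submanifolds}, that is, spacelike $n$-dimensional submanifolds with zero mean curvature, of the space $\R^{n,m}=(\R^n\times\R^m,\,|dx|^2-|du|^2)$.

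An elliptic solution on a punctured ball about the origin is $1$-Lipschitz. Hence it extends continuously to the puncture, and we always normalize $u(0)=0$. The singularity is \emph{removable} if this extension is an elliptic solution. Solutions that agree near the origin will be identified.

The known results concern hypersurfaces, $m=1$. Kobayashi \cite{Ko} studied conelike singularities of maximal surfaces. Ecker \cite{Ec} proved that a non-removable isolated singularity of a maximal hypersurface is asymptotic to the upper or the lower light cone, and Bartnik \cite{Ba} extended this to prescribed mean curvature. For $n=2$, Fernández, López and Souam \cite{FLS} described the singularities of maximal surfaces by means of the Weierstrass representation. Gálvez, Jiménez and Mira \cite{GJM2} classified the non-removable isolated singularities of surfaces in $\R^{2,1}$ with analytic positive prescribed mean curvature and non-vanishing Gaussian curvature; their invariant is a \emph{limit null curve}. See \cite{CWZ} for recent constructions of hypersurfaces with several singular points.

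Maximal submanifolds of higher codimension appear in $G_2$-geometry \cite{Do} and, in pseudo-hyperbolic space, in higher Teichmüller theory \cite{LTW,SST}. For the system \eqref{main} there is a Bernstein theorem \cite{Is,JX}, and the Dirichlet problem is solvable \cite{Li}. We do not know of any earlier description of its isolated singularities when $m\geq2$, even at the level of Ecker's alternative. Our main result describes them completely.

\begin{theorem}\label{main1}
Let $\cA_1$ be the class of elliptic solutions of \eqref{main} with a non-removable isolated singularity at the origin. Let $\cA_2$ be the class of pairs of real analytic maps
$$\phi:\S^{n-1}\to\S^{m-1}\ \text{ with }\ \|d\phi\|<1,\qquad \alpha:\S^{n-1}\to(0,\infty).$$
Every $u\in\cA_1$ can be written near the origin as
\begin{equation}\label{form}
u(r\theta)=r\,U(r^{2n-2},\theta),\qquad \theta\in\S^{n-1},
\end{equation}
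where $U(s,\theta)$ is real analytic on $(-\ep,\ep)\times\S^{n-1}$ for some $\ep>0$, and
\begin{equation}\label{data}
U(0,\theta)=\phi(\theta),\qquad 1-|U(s,\theta)|^2=\alpha(\theta)s+O(s^2)
\end{equation}
for some $(\phi,\alpha)\in\cA_2$. The map $u\mapsto(\phi,\alpha)$ is a bijection from $\cA_1$ onto $\cA_2$.
\end{theorem}

Several comments are in order. Nothing is assumed about the curvature or about the behavior of $Du$ at the puncture. The mean curvature is zero throughout, so Theorem \ref{main1} does not contain the theorem of \cite{GJM2}. It extends the classification by limit null curves to all dimensions and codimensions in the maximal case.

When $m=1$ the map $\phi$ is the constant $\pm1$, and the tangent cone is known in advance. When $m\geq2$ the light cone $\{|x|=|u|\}$ contains an infinite-dimensional family of possible tangent cones, and $\phi$ is an unknown of the problem, like a free boundary. Theorem \ref{main1} says that the tangent cone is unique, null and analytic, that its link is strictly spacelike, and that there is no other restriction on it. This resembles the situation for the Monge--Ampère equation \cite{GJM1,Sa,HTW}. It differs sharply from the Euclidean minimal surface system, which has Lipschitz weak solutions with an isolated singularity \cite{LO}. By Corollary \ref{cor} below, \eqref{main} has none.

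The usual tools are missing here. There are no conformal parameters if $n\geq3$. If $m\geq2$ the solutions are not ordered, so they cannot be trapped between two radial ones. We use instead the Jacobi fields generated by the isometries that fix the singular point. A two-point maximum principle shows that they are $O(|x|)$. Their squared norms, suitably normalized, are bounded subsolutions of a drift Laplacian, and they absorb the error terms in a Bochner formula for the tilt of the tangent plane. This gives the exact rate at which the metric degenerates. The same subsolutions yield a Liouville theorem, from which regularity follows.

The paper is arranged as follows. Section \ref{s2} collects formulas for maximal submanifolds, and Section \ref{s3} gives a removability criterion. In Section \ref{s4} we estimate the metric near a non-removable singularity and rewrite \eqref{main} as a system on a half-space. Section \ref{s5} proves boundary regularity for that system, and Section \ref{s6} solves its Cauchy problem. Section \ref{s7} contains the proof of Theorem \ref{main1}, some consequences and examples.

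\section{Maximal submanifolds of $\R^{n,m}$}\label{s2}

We write $\la\cdot,\cdot\ra$ for the inner product of $\R^{n,m}$ and $|\cdot|_0$ for the Euclidean norm. The symbol $\asymp$ means that two positive quantities, or two metrics, are comparable up to constant factors.

Let $M$ be a maximal submanifold, with position vector $X$, induced metric $g$ and second fundamental form $A$. For a normal vector $V$ put $|V|^2=-\la V,V\ra$. A constant vector $c=c^\top+c^\perp$ satisfies
\begin{equation}\label{basic}
\nabla\la X,c\ra=c^\top,\qquad \nabla^2\la X,c\ra=\la A,c\ra,\qquad \nabla_w c^\perp=-A(w,c^\top).
\end{equation}
So linear functions are harmonic on $M$, and
$$f:=\la X,X\ra\quad\text{satisfies}\quad \Delta f=2n.$$
The normal part $V$ of a Killing field solves the Jacobi equation $\Delta V=-\sum\la A_{ij},V\ra A_{ij}$. Therefore
\begin{equation}\label{jac}
\tfrac12\Delta|V|^2=|\nabla V|^2+|\la A,V\ra|^2,
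\end{equation}
and $|V|$ is subharmonic.

Let $T$ be a constant vector such that $v:=\la X,T\ra>0$ on $M$. Define
$$L=\Delta+\frac2v\nabla_{\nabla v},\qquad\text{so that}\quad \Delta(v\psi)=vL\psi .$$
For each vector $c$, the field $K_c(X)=vc-\la X,c\ra T$ is a Killing field that vanishes at the origin. We set
$$Y_c=\frac{\la X,c\ra}{v},\qquad J_c=\frac{K_c(X)^\perp}{v}=c^\perp-Y_cT^\perp,\qquad \eta_c=\frac{K_c(X)^\top}{v}=v\nabla Y_c .$$
Then $L(1/v)=LY_c=0$. From \eqref{basic} and the Jacobi equation for $vJ_c$ we obtain
\begin{gather}
\tfrac12L|J_c|^2=|\nabla J_c|^2+|\la A,J_c\ra|^2,\label{J1}\\
\nabla_wJ_c=-A(w,\eta_c)-v^{-1}\la w,\eta_c\ra T^\perp,\label{J2}\\
|\eta_c|^2=|J_c|^2+\la c-Y_cT,c-Y_cT\ra.\label{J3}
\end{gather}

We shall use two known results, besides the Schauder theory in \cite{GT}.
\begin{enumerate}
\item[(A)] (\cite[(2.9)]{JX}; see also \cite{CY,Is}.) If the closed intrinsic ball of radius $\rho$ about $P\in M$ is compact, then $|A|(P)\leq C(n,m)/\rho$.
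\item[(B)] (\cite[Theorem 1.1]{Li}.) Smooth data on the boundary of a ball, with Lipschitz constant less than $1$ for the distance of $\R^n$, are the boundary values of an elliptic solution of \eqref{main} that is smooth on the closed ball.
\end{enumerate}

The next lemma is a version of the two-point maximum principle used in the uniqueness proofs of \cite{LTW,SST}.

\begin{lemma}\label{two}
Let $M_1,M_2$ be bounded maximal submanifolds, and put $\partial M_i=\overline{M_i}\setminus M_i$. Let $\psi$ be continuous on $\overline{M_1}$, and smooth with $\Delta\psi\leq0$ on $M_1$. Then the maximum over $\overline{M_1}\times\overline{M_2}$ of
$$\Phi(X,X')=-\la X-X',X-X'\ra-\psi(X)$$
is attained at a pair with $X\in\partial M_1$ or $X'\in\partial M_2$.
\end{lemma}

\begin{proof}
Replacing $\psi$ by $\psi-\ep f$ and letting $\ep\to0$, we may assume $\Delta\psi<0$. Given $(X,X')\in M_1\times M_2$, choose orthonormal bases $e_i$, $e_i'$ of the two tangent spaces with $\la e_i,e_j'\ra=s_i\delta_{ij}$ and $s_i\geq0$. The part of $e_i$ normal to $M_2$ is timelike or zero, so $s_i\geq1$. Differentiate $\Phi$ twice along the geodesic of $M_1\times M_2$ with velocity $(e_i,e_i')$, and sum over $i$. Since both mean curvatures vanish, the result is $4\sum(s_i-1)-\Delta\psi>0$. So $(X,X')$ is not a maximum point.
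\end{proof}

\section{Removability of isolated singularities}\label{s3}

Let $u$ be an elliptic solution on $\{0<|x|\leq R\}$, and put $r=|x|$. Let $M$ be its graph over $\{0<r<R\}$, and $\Gamma$ its graph over $\{r=R\}$. At least a quarter of any segment in the closed ball that starts on $\{r=R\}$ lies in $\{r\geq R/2\}$, where $\|Du\|$ is bounded away from $1$. Hence there is $c_0>0$ such that
\begin{equation}\label{acausal}
\la X-Z,X-Z\ra\geq c_0|X-Z|_0^2\qquad\text{for all } X\in\Gamma,\ Z\in\overline M.
\end{equation}

\begin{lemma}\label{rem}
If the singularity is not removable, there is a unit timelike vector $T$ such that $\la X,T\ra\asymp r$ on $M$ near the origin.
\end{lemma}

\begin{proof}
By \eqref{acausal} and (B), there is a solution $u_0$ on the whole ball whose graph $M_0$ has boundary $\Gamma$. Let $\mu$ be the maximum of $-\la X',X'\ra$ over $\overline{M_0}$, attained at $X_0$. Testing with $(0,u_0(0))$ shows that $\mu\geq0$.

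The function $r$ is subharmonic on $M$, being a convex function of the harmonic functions $x_i$. Apply Lemma \ref{two} to $M$ and $M_0$, with $\psi=-\mu r/R$. If $X=0$, then $\Phi\leq\mu$ by the choice of $\mu$. If $X$ or $X'$ is in $\Gamma$, both points lie on the graph of one $1$-Lipschitz map, and $\Phi\leq\mu r/R\leq\mu$. Therefore
$$-\la X-X',X-X'\ra\leq\mu(1-r/R)\qquad\text{for all } X\in M,\ X'\in\overline{M_0}.$$
If $\mu=0$, taking $X$ and $X'$ over the same point gives $u=u_0$, and the singularity is removable. If $\mu>0$, taking $X'=X_0$ gives $-2\la X,X_0\ra\geq\mu r/R-f\geq\mu r/R-r^2$. We take $T=-X_0/\sqrt\mu$.
\end{proof}

\section{Non-removable isolated singularities}\label{s4}

In this section $u\in\cA_1$. In the first two subsections $T$ is the vector of Lemma \ref{rem}, and $R$ is so small that $v=\la X,T\ra\asymp r$ on $\overline M$. In particular the functions $Y_c$ are bounded.

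\subsection{A bound for the Jacobi fields}

\begin{lemma}\label{bound}
There is $C$ such that $|J_c|+|\eta_c|\leq C|c|_0$ on $M$ for every vector $c$.
\end{lemma}

\begin{proof}
By linearity and \eqref{J3}, it suffices to show that $|K(X)^\perp|\leq Cv$ for each $K\in\mathfrak{so}(n,m)$. For small $\ep>0$, apply Lemma \ref{two} to $M$ and $e^{\ep K}M$, with $\psi=C_1\ep^2v$. Write $X'=e^{\ep K}Z$ with $Z\in\overline M$.

If $X=0$ or $Z=0$, then $\la X-X',X-X'\ra$ equals $f(Z)$ or $f(X)$. So $\Phi\leq0$. If $X$ or $Z$ lies in $\Gamma$, then \eqref{acausal} gives
$$\la X-X',X-X'\ra\geq c_0d^2-C\ep d-C\ep^2,\qquad d=|X-Z|_0 .$$
The right side is at least $-C'\ep^2$. It is non-negative unless $d\leq C'\ep$, and in that case $X$ is close to $\Gamma$, so $v(X)$ is bounded below. Thus $\Phi\leq0$ in this case too, if $C_1$ is a large constant independent of $\ep$. By Lemma \ref{two}, $\Phi\leq0$ everywhere.

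Fix $X\in M$, and let $Z=Z(\ep)$ be a curve in $M$ that starts at $X$ with velocity $-K(X)^\top$. Then $X'-X=\ep K(X)^\perp+O(\ep^2)$. Letting $\ep\to0$ in the inequality $\Phi\leq0$, we get $|K(X)^\perp|^2\leq C_1v$.

So the subharmonic function $|K(X)^\perp|$ tends to zero at the puncture. Comparing it with a multiple of the harmonic function $v$ finishes the proof.
\end{proof}

\subsection{Study of the induced metric}

Let $\gamma=|T^\perp|$, so that $|\nabla v|^2=\gamma^2-1$. In the next lemma the upper bound comes from a Bochner inequality familiar from \cite{CY,BS}. The lower bound is the key estimate.

\begin{lemma}\label{tilt}
$\gamma\asymp r^{1-n}$ on $M$.
\end{lemma}

\begin{proof}
Put
$$\nu=T^\perp/\gamma,\qquad \xi=\nabla v/\gamma,\qquad \kappa=\gamma/v .$$
Then $|\xi|<1$ and $\kappa^2(1-|\xi|^2)=v^{-2}$. Write $A=-S\nu+A'$, where $S=\la A,\nu\ra$ and $A'$ is orthogonal to $\nu$. Both $S$ and $A'$ are trace-free. We abbreviate $A'(\xi,\cdot)$ to $A'\xi$. Formulas \eqref{basic} and \eqref{jac}, applied to $T^\perp$, give
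\begin{equation}\label{boch}
\nabla\log\gamma=S\xi,\qquad \Delta\log\gamma=|S|^2-|S\xi|^2+|A'\xi|^2 .
\end{equation}

\emph{Upper bound.} Since $S$ is trace-free, $|S|^2\geq\frac n{n-1}|S\xi|^2$. Hence $\Delta\log\gamma\geq\frac1{n-1}|\nabla\log\gamma|^2$, which says that $\gamma^{-1/(n-1)}$ is superharmonic. This function is positive, and $v$ is harmonic and tends to zero at the puncture. By the maximum principle $\gamma^{-1/(n-1)}\geq v/C$.

\emph{Lower bound.} Let $B=S-\kappa g$. Then $\operatorname{tr}B=-n\kappa$ and $|B|^2=|S|^2+n\kappa^2$. Using \eqref{boch} and $L\log v=\kappa^2|\xi|^2$, we find
\begin{equation}\label{Llog}
L\log(\gamma v^{n-1})=|B|^2-|B\xi|^2+|A'\xi|^2-nv^{-2}.
\end{equation}
With sums over the canonical basis of $\R^{n,m}$, define
$$Q=\sum_c\big(|J_c|^2+Y_c^2\big),\qquad \cE=\sum_c\big(|\nabla J_c|^2+|\la A,J_c\ra|^2\big).$$
The function $Q$ is bounded by Lemma \ref{bound}, and $\frac12LQ=\cE+\sum_c|\nabla Y_c|^2$ by \eqref{J1}. We claim that the right side of \eqref{Llog} is at most $C_0LQ$.

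Fix a point of $M$, over $x$, and let $\Pi=\{(\zeta,0):\zeta\cdot x=0\}$. For $c\in\Pi$ we have at this point $Y_c=0$, $\eta_c=c^\top$, $J_c=c^\perp$ and $|c^\top|^2=|c|_0^2+|c^\perp|^2$. So $\{c^\top:c\in\Pi\}$ is a hyperplane of the tangent space. Let $e$ be a unit tangent vector orthogonal to it.

Every unit tangent vector $\eta\perp e$ equals $c^\top$ for some $c\in\Pi$ with $|c|_0\leq1$ and $|c^\perp|\leq1$. For this $c$ we have $|\nabla Y_c|=1/v$, and thus
\begin{equation}\label{LQ}
\tfrac12LQ\geq\cE+v^{-2}.
\end{equation}
Moreover \eqref{J2} reads $\nabla_wJ_c=B(w,\eta)\nu-A'(w,\eta)$, and therefore
\begin{equation}\label{good}
|B\eta|^2+|A'\eta|^2+\big|\la\nu,c\ra S-\la A',c^\perp\ra\big|^2\leq\cE .
\end{equation}
The first two terms control all entries of $B$ and $A'$ except $B(e,e)$ and $A'(e,e)$. These are determined by the traces. Hence
\begin{equation}\label{model}
|A'|+|B+n\kappa\,e\otimes e|\leq C\sqrt\cE .
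\end{equation}
In particular $|S|\geq\kappa-C\sqrt\cE$. Since $|\la\nu,c\ra|\leq1$, the third term of \eqref{good} now gives $\kappa|\la\nu,c\ra|\leq C\sqrt\cE$. As $\la\eta,\xi\ra=\la c,T\ra/\gamma-\la c,\nu\ra$, we get $\kappa|\la\eta,\xi\ra|\leq C(\sqrt\cE+1/v)$ for every unit $\eta\perp e$. So
\begin{equation}\label{align}
\kappa^2\big(1-\la e,\xi\ra^2\big)=v^{-2}+\kappa^2\big(|\xi|^2-\la e,\xi\ra^2\big)\leq C(\cE+v^{-2}).
\end{equation}
The quadratic form $B\mapsto|B|^2-|B\xi|^2$ lies between $0$ and $|B|^2$. Its value at $-n\kappa\,e\otimes e$ is $n^2\kappa^2(1-\la e,\xi\ra^2)$. So the claim follows from \eqref{LQ}, \eqref{model} and \eqref{align}.

Thus $w=C_0Q-\log(\gamma v^{n-1})$ satisfies $Lw\geq0$. Since $\gamma\geq1$, we have $w\leq C+(n-1)\log(1/v)$. Hence $w-\ep/v$ is a subsolution that tends to $-\infty$ at the puncture. Letting $\ep\to0$ we obtain $w\leq\max_\Gamma w$, which is the lower bound.
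\end{proof}

We use polar coordinates $x=r\theta$ on $M$, and write $\omega=X/r=(\theta,u/r)$.

\begin{lemma}\label{metric}
On $M$ we have
$$g\asymp r^{2n-2}dr^2+r^2|d\theta|^2,\qquad |\nabla\omega|\leq C/r,\qquad f\asymp r^{2n},\qquad |\nabla f|\leq Cr^n,$$
where the estimate for $\omega$ is understood componentwise.
\end{lemma}

\begin{proof}
The map $\omega$ is a smooth function of $X/v$, which stays in a compact subset of $\{x\neq0\}$. So Lemma \ref{bound} gives $|\nabla\omega|\leq C/r$. From $c^\top=\eta_c+Y_c\nabla v$ we also get $|\nabla r|\leq C\gamma$.

Let $\vartheta^1,\dots,\vartheta^{n-1}$ be an orthonormal coframe of the sphere. We have just seen that the covectors $dr/\gamma$ and $r\vartheta^i$ have bounded $g$-norm. Their wedge product is $\pm\gamma^{-1}dx_1\wedge\dots\wedge dx_n$, which has norm $\gamma^{-1}\det(g_{ij})^{-1/2}$. This is bounded below: the eigenvalues of $(g_{ij})$ lie in $(0,1]$, so $\gamma^2=1+g^{ij}v_{x_i}v_{x_j}\leq C/\det(g_{ij})$. Hence $g\asymp\gamma^{-2}dr^2+r^2|d\theta|^2$, and Lemma \ref{tilt} gives the first assertion.

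The vector $rX_r-X=r^2\omega_r$ lies in $\{0\}\times\R^m$, and its Euclidean norm is $O(r^n)$. Taking its inner product with itself gives
$$r^2\,\partial_r(f/r)=r^2g(\partial_r,\partial_r)+|r^2\omega_r|_0^2\asymp r^{2n}.$$
Since $f/r\to0$, it follows that $f\asymp r^{2n}$ and $|f_r|\leq Cr^{2n-1}$. If $\partial$ is a unit vector tangent to the sphere, then $|\partial X|_0\leq Cr$, and
$$\tfrac12\partial f=r\,g(\partial_r,\partial)-\la r^2\omega_r,\partial X\ra=O(r^{n+1}).$$
These two bounds give $|\nabla f|\leq Cr^n$.
\end{proof}

\subsection{Null charts}

Let $\theta_0\in\S^{n-1}$ and $\phi_0\in\S^{m-1}$. Using $O(n)\times O(m)$, assume that they are the last vectors of the canonical bases, and write $x=(x',x_n)$, $u=(u',u^m)$. From now on $T$ is the \emph{null} vector for which $v=\la X,T\ra=\frac12(x_n+u^m)$. The \emph{null chart} centered at $(\theta_0,\phi_0)$ is the coordinate system on $\{v>0\}\subset\R^{n,m}$ given by
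$$t=v^{n-1},\qquad y=x'/v\in\R^{n-1},\qquad z=u'/v\in\R^{m-1},\qquad a=f/v^{2n}.$$
Its inverse is
\begin{equation}\label{inverse}
X=v\,\big(y,\,1+\chi;\ z,\,1-\chi\big),\qquad \chi=\tfrac14\big(t^2a-|y|^2+|z|^2\big).
\end{equation}
Put $b=\frac n{n-1}$ and $\lambda=\frac{2n-1}{(n-1)^2}$. Then
$$v^{-2}\la dX,dX\ra=|dy|^2-|dz|^2+\lambda a\,dt^2+\frac t{n-1}\,da\,dt .$$

Consider the graph of a map $W=(z,a)$ of the variables $(t,y)$. Indices $i,j$ now refer to the $y$-variables and are summed when repeated, and $D$ is the derivative in $(t,y)$. The induced metric is $g=v^2\hat g$, where
\begin{gather*}
\hat g=E\,dt^2+h_{ij}(dy^i-\beta^idt)(dy^j-\beta^jdt),\qquad h_{ij}=\delta_{ij}-z_i\cdot z_j,\\
\beta^i=h^{ij}\Big(z_t\cdot z_j-\frac{t\,a_j}{2(n-1)}\Big),\qquad E=\lambda a+\frac{t\,a_t}{n-1}-|z_t|^2-h_{ij}\beta^i\beta^j .
\end{gather*}
For a constant $k$ let
$$\cP_k=\partial_t^2+\frac kt\partial_t+2\beta^i\partial_t\partial_i+q^{ij}\partial_i\partial_j,\qquad q^{ij}=Eh^{ij}+\beta^i\beta^j .$$
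The matrix of its principal part is $E\hat g^{-1}$.

\begin{lemma}\label{system}
A spacelike graph of $W=(z,a)$ is maximal if and only if
\begin{equation}\label{sys}
\cP_bz=0,\qquad \cP_{b+2}\,a=\cR:=-2(b+1)\frac{\beta^ia_i}{t}-2n\,\frac{|z_t|^2+h_{ij}\beta^i\beta^j}{t^2}.
\end{equation}
In that case $\cP_b=Ev^2L$.
\end{lemma}

\begin{proof}
Put $\tilde\Delta\psi=(Ev)^{-1}\cP_b(\psi/v)$. Since $\cP_b$ annihilates $1$, $y$ and $1/v=t^{1-b}$, the operator $\tilde\Delta$ annihilates $v$, $x'$ and $1$. It has the same principal part as $\Delta$. So $\tilde\Delta=\Delta+Z$ for a tangent vector field $Z$, and $\tilde\Delta X$ is the sum of $Z$ and the mean curvature vector. If the graph is maximal, then $Z$ annihilates the coordinates $(v,x')$, and $Z=0$. Hence the graph is maximal if and only if $\tilde\Delta X=0$, and then $\tilde\Delta=\Delta$.

Because $\tilde\Delta f=2n+2\la X,\tilde\Delta X\ra$, the equation $\tilde\Delta X=0$ is equivalent to $\tilde\Delta u'=0$ and $\tilde\Delta f=2n$. The first is $\cP_bz=0$. The second is $\cP_b(t^{b+1}a)=2n\,t^{b-1}E$, that is,
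$$t^2\cP_ba+2(b+1)\,t\,(a_t+\beta^ia_i)+2b(b+1)a=2nE.$$
Since $b(b+1)=n\lambda$, inserting the definition of $E$ gives \eqref{sys}.
\end{proof}

Note that $\cR$ is a quadratic form in $(a_y,z_t/t)$ whose coefficients are rational functions of $z_y$.

\begin{definition}
A solution of \eqref{sys} is \emph{$\Lambda$-bounded} if $\Lambda^{-1}\leq a\leq\Lambda$, $|Dz|+t|Da|\leq\Lambda$, and the eigenvalues of $\hat g$ in the coordinates $(t,y)$ lie in $[\Lambda^{-1},\Lambda]$. It is a \emph{model} if $a$ is constant and $z$ is an affine function of $y$ alone.
\end{definition}

\begin{lemma}\label{chart}
Let $u\in\cA_1$ and $\theta_0\in\S^{n-1}$. Then $u(r\theta_0)/r$ converges to some $\phi_0\in\S^{m-1}$. In the null chart centered at $(\theta_0,\phi_0)$, a neighborhood of $(r,\theta)=(0,\theta_0)$ in $M$ is the graph of a $\Lambda$-bounded solution on $\{0<t<\ep,\ |y|<\ep\}$, for some $\Lambda$ and $\ep$.
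\end{lemma}

\begin{proof}
Put $\hat r=r^{n-1}$. By Lemma \ref{metric}, $r^{-2}g\asymp d\hat r^2+|d\theta|^2$, and $\omega$ is Lipschitz in $(\hat r,\theta)$. So $\omega$ extends to $\hat r=0$, where it is null because $f/r^2\to0$.

The function $\ell=v/r$ is Lipschitz in $(\hat r,\theta)$ and equals $1$ at $(0,\theta_0)$. Near that point, $(t,y)=(\ell^{n-1}\hat r,\,\theta'/\ell)$ differs from $(\hat r,\theta')$ by a map with small Lipschitz constant. Hence $(\hat r,\theta')\mapsto(t,y)$ is a bi-Lipschitz homeomorphism between neighborhoods of the origin in the closed half-space, and it is a diffeomorphism in the interior. This gives the bounds for $\hat g$ and $Dz$. Finally, Lemma \ref{metric} gives $a\asymp1$ and $v|\nabla\log a|\leq Cr^{1-n}$, that is, $t|Da|\leq C$.
\end{proof}

\section{Boundary regularity}\label{s5}

The class of $\Lambda$-bounded solutions is invariant under the rescalings
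\begin{equation}\label{scale}
(z,a)\ \longmapsto\ \Big(\varrho^{-1}\big(z(\varrho t,y_0+\varrho y)-z_*\big),\ a(\varrho t,y_0+\varrho y)\Big).
\end{equation}
Consider a $\Lambda$-bounded solution on the ball of radius $3/4$ about $(1,0)$, with $z(1,0)=0$. By \eqref{inverse}, $DX$ is bounded and $g$ is uniformly positive. So the submanifold is locally a graph $u(x)$ with $\|Du\|$ bounded away from $1$. On smaller balls, (A) bounds $D^2u$, and Schauder estimates for \eqref{main} bound all higher derivatives. The same bounds follow for $W$.

Consequently, for any $\Lambda$-bounded solution, all the quantities $t^j|D^{j+1}z|$ and $t^j|D^ja|$ are bounded away from the part of the boundary of the domain where $t>0$. Sequences of $\Lambda$-bounded solutions, normalized by $z(1,0)=0$, subconverge smoothly in the interior.

\subsection{A Liouville theorem}

The boundary $\{t=0\}$ plays no role in the maximum principle for our operators.

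\begin{lemma}\label{mp}
Let $k>1$, and let $\cP=\partial_t^2+\frac kt\partial_t+2\beta^i\partial_t\partial_i+q^{ij}\partial_i\partial_j+\frac{d^i}t\partial_i$ be elliptic on a domain $\Omega\subset\{0<t<1\}$, with $\beta^i,q^{ij},d^i$ bounded. Suppose that $\cP w\geq0$, that $w\leq Ct^{-\delta}$ for some $0\leq\delta<k-1$, and that $w\leq0$ on $\partial\Omega\cap\{t>0\}$. Then $w\leq0$.
\end{lemma}

\begin{proof}
For large $C_1$, the positive function $\Xi=t^{1-k}+\sqrt{1+|y|^2}+C_1(1-t)$ satisfies $\cP\Xi<0$. Moreover $w-\ep\Xi\to-\infty$ as $t\to0$ or $|y|\to\infty$. So $w\leq\ep\Xi$ for every $\ep>0$.
\end{proof}

The next proof uses the fact that a bounded subsolution is close to its supremum at large scales, as in the Liouville theorem for harmonic maps in \cite{HJW}.

\begin{lemma}\label{liou}
Every $\Lambda$-bounded solution on the half-space $\{t>0\}$ is a model.
\end{lemma}

\begin{proof}
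Let $c=(c',0;c'',0)$. These vectors form a space of dimension $n+m-2$. In the null chart $K_c$ is the constant field $c'\cdot\partial_y+c''\cdot\partial_z$, and $Y_c=c'\cdot y-c''\cdot z$. By \eqref{J3},
$$\Psi_c:=|J_c|^2=|dY_c|^2_{\hat g}-\la c,c\ra .$$
This function is bounded and invariant under \eqref{scale}. By \eqref{J1} and Lemma \ref{system}, $\cP_b\Psi_c\geq0$.

Rescale with $y_0=0$ along a sequence $\varrho_j\to\infty$, so that the solutions converge to a $\Lambda$-bounded solution $W_\infty$. Let $\Psi^j_c$ and $\Psi_c^\infty$ be the corresponding functions, and let $s_c=\sup\Psi_c$. We claim that $\Psi_c^\infty\equiv s_c$.

Otherwise $\Psi^\infty_c<s_c$ everywhere, by the strong maximum principle. Choose $C_1=C_1(\Lambda,n)$ so that $\psi=1-|y|^2+C_1t^2$ satisfies $\cP_b\psi\geq0$. Let $\Omega=\{0<t<1,\ |y|^2<1+C_1\}$. On the lateral boundary of $\Omega$ we have $\psi\leq0$. On its top we have $s_c-\Psi_c^j\geq\ep\psi$, for some $\ep>0$ and all large $j$. By Lemma \ref{mp} this inequality holds in $\Omega$. Evaluating it at $P/\varrho_j$, for a fixed point $P$, and letting $j\to\infty$, we get $s_c-\Psi_c(P)\geq\ep$ for every $P$. This contradicts the definition of $s_c$, and proves the claim.

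By \eqref{J1}, on the graph of $W_\infty$ we have $\nabla J_c=0$ and $\la A,J_c\ra=0$ for all $c$. Fix a point of this graph, and suppose that the $J_c$ span the normal space there. Then $A=0$ at this point. Since the null vector $T$ is not tangent, \eqref{J2} gives $\eta_c=0$ for all $c$. This is absurd, because $dy\neq0$. So the linear map $c\mapsto J_c$ has rank at most $m-1$ at this point, and its kernel $\Pi$ has dimension at least $n-1$.

For $c\in\Pi$ we have $s_c=0$. Thus $K_c$ is everywhere tangent to the original graph, which means that $c''=c'_iz_i$ and $c'_ia_i=0$. In particular $c\mapsto c'$ is injective on $\Pi$, and hence maps $\Pi$ onto $\R^{n-1}$. So $z_y$ is constant and $a_y=0$.

The first equation of \eqref{sys} is now $(t^bz_t)_t=0$. Since $z_t$ is bounded, $z_t=0$. The second one becomes $(t^{b+2}a_t)_t=0$. Since $a$ is bounded, it is constant.
\end{proof}

Let $W$ be the solution given by Lemma \ref{chart}. Take points $(t_j,y_j)$ with $t_j\to0$ and $|y_j|\leq\ep/2$, and rescale with $\varrho=t_j$, $y_0=y_j$. A subsequence converges to a model, by Lemma \ref{liou}. Therefore, for every $j\geq0$,
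\begin{equation}\label{slow}
t^j|D^jz_t|+t^{j+1}|D^{j+2}z|+t^{j+1}|D^{j+1}a|\to0\quad\text{as } t\to0,
\end{equation}
uniformly for $|y|\leq\ep/2$.

\subsection{A linear estimate}

For a function $w$ on the strip $(0,1]\times\R^{n-1}$, set
$$\|w\|_\delta=\sup_{(t_0,y_0)}t_0^\delta\,\|w(t_0t,y_0+t_0y)\|_{C^{2,1/2}}.$$
Here the Hölder norm is taken over the ball of radius $1/2$ about $(1,0)$, intersected with the domain. Let $\cH_\delta$ be the space where this norm is finite. Then $\cH_\delta\cdot\cH_{\delta'}\subset\cH_{\delta+\delta'}$, and $\cH_\delta\subset\cH_{\delta'}$ if $\delta\leq\delta'$.

For $\delta\in(0,1)\cup(1,2)$, let $\cX_\delta$ be the Banach space of functions $w$ with $w(1,\cdot)=0$ and
$$\|w\|_{\cX_\delta}:=\|w_t/t\|_\delta+\|D^2w\|_\delta<\infty .$$
Integrating from $t=1$, we see that this norm controls $\|w\|_0$ and $\|Dw\|_{\max(0,\delta-1)}$.

\begin{lemma}\label{lin}
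Let $\delta$ be as above and $k>1+\delta$. Suppose that the eigenvalues of $(q^{ij})$ lie in $[\Lambda^{-1},\Lambda]$, and that $\|tDq\|_0\leq\ep$. If $\ep=\ep(n,k,\delta,\Lambda)$ is small enough, then
$$P=\partial_t^2+\frac kt\partial_t+q^{ij}\partial_i\partial_j:\ \cX_\delta\to\cH_\delta$$
is an isomorphism, and $\|P^{-1}\|\leq C(n,k,\delta,\Lambda)$.
\end{lemma}

\begin{proof}
Let $w\in\cX_\delta$, $F=Pw$ and $N=\|F\|_\delta+\ep\|w\|_{\cX_\delta}$. Differentiating twice in $y$ gives $|Pw_{ij}|\leq CNt^{-\delta-2}$. On the other hand $P(t^{-\delta})=-\delta(k-1-\delta)t^{-\delta-2}$. By Lemma \ref{mp}, $|w_{ij}|\leq CNt^{-\delta}$.

The equation now gives $|(t^kw_t)_t|\leq CNt^{k-\delta}$. The limit of $t^kw_t$ at $t=0$ must vanish, because $w$ is bounded and $k>1$. Thus $|w_t|\leq CNt^{1-\delta}$ and $|w|\leq CN$.

On the ball of radius $3t_0/4$ about $(t_0,y_0)$, the function $w$ therefore differs by at most $CNt_0^{2-\delta}$ from the first order Taylor polynomial of $w(t_0,\cdot)$ at $y_0$. This polynomial is annihilated by $P$. Scaled interior Schauder estimates, together with boundary estimates at $t=1$, give $\|w\|_{\cX_\delta}\leq CN$. For small $\ep$ we conclude that $\|w\|_{\cX_\delta}\leq C\|F\|_\delta$.

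By the method of continuity, it remains to prove surjectivity when $q^{ij}=\delta^{ij}$. Given $F\in\cH_\delta$, take the bounded solution of $Pw=F$ on $[1/j,1]\times\R^{n-1}$ with zero boundary values. The barriers $1-t^{2-\delta}$ and $t^{-\delta}$ bound $|w|$ and $t^\delta|w_{yy}|$ independently of $j$. A subsequence converges to a solution on the strip. It lies in $\cX_\delta$ by the argument of the last two paragraphs.
\end{proof}

\subsection{Analyticity along the boundary}

Fix $\delta=\frac1{2n}$. Then Lemma \ref{lin} applies to the exponents $(k,\delta)=(b,\delta)$ and $(b+2,3/2)$. We also use the norms $\|\cdot\|_\delta$ on boxes $\{0<t\leq t_1,\ |y|\leq R\}$. On a box, the \emph{local norm} of $W=(z,a)$ is
$$\|W\|=\|z\|_0+\|Dz\|_0+\|z_t/t\|_\delta+\|D^2z\|_\delta+\|a\|_0+\|Da\|_{1/2}+\|a_t/t\|_{3/2}+\|D^2a\|_{3/2}.$$

\begin{lemma}\label{holder}
The solution of Lemma \ref{chart} has finite local norm on a small box.
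\end{lemma}

\begin{proof}
Fix a large $R$, and then rescale with $y_0=0$ and $\varrho$ small. The solution is now defined on $\{0<t\leq1,\ |y|\leq4R\}$. By \eqref{slow}, the functions $z_t$, $tDa$, $\beta$ and $tDq$ are as small as we wish in $\cH_0$.

Let $\chi_R(y)=\chi_1(y/R)$ be a cutoff that equals $1$ for $|y|\leq2R$ and vanishes for $|y|\geq3R$. Extend the coefficients of $\cP_k$ to the strip as $\chi_R\beta^i$ and $\chi_Rq^{ij}+(1-\chi_R)\delta^{ij}$. If $R$ is large and $\varrho$ is small, Lemma \ref{lin} applies to the extended $q^{ij}$, and the term with $\beta$ is a small perturbation. So $\cP_b:\cX_\delta\to\cH_\delta$ is an isomorphism.

Let $\zeta(t,y)$ be a cutoff supported in $\{t<1,\ |y|<R\}$, equal to $1$ near the origin, and independent of $t$ for small $t$. Since $z,Dz\in\cH_0$ on its support, $\cP_b(\zeta z)\in\cH_0$. Hence there is $w\in\cX_\delta$ with $\cP_bw=\cP_b(\zeta z)$. Both $w$ and $\zeta z$ are bounded and vanish at $t=1$. By Lemma \ref{mp}, $\zeta z=w\in\cX_\delta$.

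Next write $\cR=-t^{-1}d^ia_i+\cR_0$, where $d^i$ is linear in $(ta_y,z_t)$ and $\cR_0$ is quadratic in $z_t/t$. Then $d^i$ is small in $\cH_0$, and $\cR_0\in\cH_{2\delta}$ near the origin. The operator
$$\cP'=\cP_{b+2}+t^{-1}\chi_Rd^i\partial_i:\ \cX_{3/2}\to\cH_{3/2}$$
is again a small perturbation of an isomorphism. For a cutoff $\zeta$ as above with smaller support, $\cP'(\zeta a)\in\cH_1\subset\cH_{3/2}$. As before, $\zeta a\in\cX_{3/2}$.
\end{proof}

The following proof uses Angenent's parameter trick \cite{An}, localized as in \cite{EPS}.

\begin{lemma}\label{anal}
For small $t>0$, the solution of Lemma \ref{chart} extends holomorphically in $y$ to a fixed neighborhood of $0$ in $\C^{n-1}$. The extension is bounded, solves \eqref{sys}, and satisfies $W_t=O(t)$.
\end{lemma}

\begin{proof}
By Lemma \ref{holder}, $Dz$ and $a$ are Hölder continuous up to $t=0$, and $z_t=0$ there. Rescale with $y_0=0$ and $z_*=z(0,0)$. On the box $\{0<t\leq1,\ |y|\leq4\}$ we then have $\|W-W_0\|\leq C\varrho^{1/2}$, for a fixed model $W_0$.

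We use complex-valued functions, and extend dot products bilinearly. Put $\cX=\cX_\delta^{m-1}\times\cX_{3/2}$ and $\cH=\cH_\delta^{m-1}\times\cH_{3/2}$. Write \eqref{sys} as $\cF(W)=0$. The coefficients of $\cP_k$ are rational functions of $(a,tDa,Dz)$, which lies in the Banach algebra $\cH_0$. The term $\cR$ is quadratic in $(a_y,z_t/t)\in\cH_{1/2}$. So $\cF$ is a holomorphic map, defined on a neighborhood of $W_0$ for the local norm, with values in the space $\cH$ of the box. Its derivative at $W_0$ is the diagonal operator $P=(\cP_b,\cP_{b+2})$ with the constant coefficients of $W_0$. By Lemma \ref{lin}, $P:\cX\to\cH$ is an isomorphism.

Let $\zeta$ be a cutoff as in the previous proof, supported in $\{t<1,\ |y|<2\}$. For small $\tau\in\R^{n-1}$ put $\Theta_\tau(t,y)=(t,\,y+\zeta(t,y)\tau)$. Then $W\circ\Theta_\tau$ solves $\cF_\tau=0$, where
$$\cF_\tau(V)=\cF(V\circ\Theta_\tau^{-1})\circ\Theta_\tau .$$
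By the chain rule, $\cF_\tau$ arises from $\cF$ by replacing $\partial_t$ and $\partial_i$ with vector fields whose coefficients are rational in $\tau$. The correction to $\partial_t$ vanishes near $t=0$. Hence $\cF_\tau(V)$ extends holomorphically to complex $(\tau,V)$ near $(0,W_0)$.

Let $\zeta_0(y)$ equal $1$ for $|y|\leq2$ and vanish for $|y|\geq3$. Define
$$\mathcal T_\tau(w)=P^{-1}\big[\zeta_0\,\big(Pw-\cF_\tau(W+w)\big)\big],\qquad w\in\cX .$$
Both $\mathcal T_\tau(w)$ and its derivative in $w$ tend to zero as $(\tau,w,W)\to(0,0,W_0)$. So there is a ball about $0$ in $\cX$ on which $\mathcal T_\tau$ is a contraction, for all small $\varrho$ and all small complex $\tau$. Its fixed point $w(\tau)$ is holomorphic in $\tau$.

For real $\tau$, the function $W\circ\Theta_\tau-W$ is supported where $\zeta_0=1$, so it is a fixed point of $\mathcal T_\tau$. Its norm is at most $C(\|W-W_0\|+|\tau|)$, so it equals $w(\tau)$ when $\varrho$ and $\tau$ are small. Therefore, for small $t$, the map $\tau\mapsto W(t,0)+w(\tau)(t,0)$ is the desired extension of $\tau\mapsto W(t,\tau)$. It is bounded, and satisfies $z_t=O(t^{1-\delta})$ and $a_t=O(t^{-1/2})$.

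By Cauchy's estimates, the same bounds hold for the $y$-derivatives on a smaller neighborhood. There $(h_{ij})$ has bounded inverse, and \eqref{sys} holds by analytic continuation. The first equation gives $(t^bz_t)_t=O(t^b)$, so $z_t=O(t)$. Then $\beta=O(t)$ and $\cR=O(1)$. The second equation gives $(t^{b+2}a_t)_t=O(t^{b+2})$, so $a_t=O(t)$.
\end{proof}

\section{Existence of conelike singularities}\label{s6}

We now solve \eqref{sys} with data at $t=0$. This is a Fuchsian Cauchy problem of the kind studied by Baouendi and Goulaouic \cite{BG}. We include the argument.

\begin{theorem}\label{cauchy}
Let $W^0=(z^0,a^0)$ be real analytic near $y=0$, with $a^0>0$ and $(\delta_{ij}-z^0_i\cdot z^0_j)$ positive definite. Then \eqref{sys} has a solution $W$ that is real analytic in $(t^2,y)$ near the origin, with $W(0,\cdot)=W^0$. Its graph is spacelike for small $t>0$.

Any solution with the same initial values that is holomorphic in $y$ on a fixed complex neighborhood of $0$, and satisfies $W_t=O(t)$ there, coincides with $W$ near the origin.
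\end{theorem}

\begin{proof}
Put $p=W_t/t$ and $p'=z_t/t$. Then \eqref{sys} takes the form
\begin{equation}\label{fuchs}
tW_t=t^2p,\qquad tp_t+\mathbf Bp=G(W,W_y,W_{yy},p')+t^2G_1(t^2,W,W_y,W_{yy},p,p_y).
\end{equation}
Here $\mathbf B$ is diagonal, with entries $b+1$ for $z$ and $b+3$ for $a$. The functions $G,G_1$ are holomorphic where $(h_{ij})$ is invertible, and the $z$-components of $G$ do not depend on $p'$. So the equation $\mathbf Bp=G(W^0,W^0_y,W^0_{yy},p')$ has a unique solution $p^0(y)$.

Set $t=\sigma^2$, and introduce $V=(V_0,V_1,V_2)$ by
$$W=W^0+tV_0,\qquad W_y=W^0_y+tV_1,\qquad p=p^0+\sigma V_2 .$$
Let $\mathbf N(y)$ be the derivative of $G$ in $p$ at the initial data. It is strictly triangular. Replacing $W_{yy}$ by $W^0_{yy}+t\,\partial_yV_1$, we obtain
\begin{gather*}
\sigma\partial_\sigma V_0+2V_0=2\sigma^2p,\qquad \sigma\partial_\sigma V_1+2V_1=2\sigma^2p_y,\\
\sigma\partial_\sigma V_2+(1+2\mathbf B-2\mathbf N)V_2=\sigma F_2(\sigma,y,V,V_y),
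\end{gather*}
with $F_2$ holomorphic near the origin. This system has the form
\begin{equation}\label{normal}
\sigma V_\sigma+\mathbf A(y)V=\sigma F(\sigma,y,V,V_y),
\end{equation}
where $F$ is holomorphic and $\mathbf A$ is triangular, with constant positive diagonal entries. Conversely, a bounded solution of \eqref{normal} gives a solution of \eqref{fuchs}. Indeed, $t(V_1-\partial_yV_0)$ is independent of $t$, and hence it is zero.

\emph{Existence.} There is a unique formal solution $V=\sum_{j\geq1}V^{(j)}(y)\sigma^j$. It is determined by equating $(j+\mathbf A)V^{(j)}$ with the coefficient of $\sigma^{j-1}$ in $F(\sigma,y,V,V_y)$. The matrices $j(j+\mathbf A(y))^{-1}$ are uniformly bounded on a polydisc, so their Taylor series have a common convergent majorant $\mathbf M(y)$. Let $\tilde F$ be a convergent majorant of $F$. By induction on $j$, the series $V$ is majorized by the solution of
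$$\tilde V_\sigma=\mathbf M(y)\tilde F(\sigma,y,\tilde V,\tilde V_y),\qquad \tilde V(0,y)=0 .$$
The latter converges by the Cauchy--Kovalevskaya theorem.

\emph{Uniqueness.} Let $V$ and $V^*$ solve \eqref{normal} for $\sigma>0$. Assume that they are holomorphic in $y$ on a fixed polydisc and tend to zero uniformly as $\sigma\to0$. Then
$$(V-V^*)(\sigma)=\int_0^\sigma(s/\sigma)^{\mathbf A}\big(F(s,y,V,V_y)-F(s,y,V^*,V_y^*)\big)\,ds,$$
and the kernel is bounded. Let $e_\rho(\sigma)$ be the supremum of $|V-V^*|$ on the polydisc of radius $\rho$. For $\rho'<\rho\leq\rho_0$, with $\rho_0$ small, Cauchy's estimate gives $e_{\rho'}(\sigma)\leq\frac C{\rho-\rho'}\int_0^\sigma e_\rho$. Iterating $j$ times with equal steps, we get
$$e_{\rho_0/2}(\sigma)\leq C'\,\frac{(2Cj\sigma/\rho_0)^j}{j!}.$$
This tends to zero as $j\to\infty$ if $\sigma$ is small. So $V=V^*$ near the origin.

A solution as in the statement falls in this uniqueness class. On smaller polydiscs $p$ is bounded and $W-W^0=O(t^2)$, together with their $y$-derivatives. Integrating \eqref{fuchs}, first for $z$ and then for $a$, gives $p-p^0=O(t^2)$. Hence $V\to0$.

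Finally, \eqref{fuchs} involves $\sigma$ only through $\sigma\partial_\sigma$ and $\sigma^4$. So it is invariant under $\sigma\mapsto i\sigma$. The holomorphic solution has $W-W^0=O(\sigma^4)$ and $p-p^0=O(\sigma^2)$, so its rotation is also in the uniqueness class. Thus $W$ is a convergent series in $\sigma^4=t^2$, with real coefficients. Its graph is spacelike because $E=\lambda a^0+O(t^2)$ and $(h_{ij})$ is positive definite.
\end{proof}

\section{Classification theorem and examples}\label{s7}

\begin{proof}[Proof of Theorem \ref{main1}]
We first compare polar coordinates with the null chart centered at $(\theta_0,\phi_0)$. Put $s=r^{2n-2}$, $U=u/r$ and $\ell=v/r=\frac12(\theta_n+U^m)$. Then
\begin{equation}\label{dict}
t^2=s\,\ell^{2n-2},\qquad y=\frac{\theta'}\ell,\qquad z=\frac{U'}\ell,\qquad a=\frac{1-|U|^2}{s\,\ell^{2n}}.
\end{equation}
Suppose that $U$ is analytic near $(0,\theta_0)$, with $|U(0,\cdot)|=1$ and $U(0,\theta_0)=\phi_0$. Then $(s,\theta)\mapsto(t^2,y)$ is an analytic local diffeomorphism, and $W$ is analytic in $(t^2,y)$ with $z(0,0)=0$. The converse follows in the same way from \eqref{inverse}.

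At $s=0$, \eqref{dict} is a bijection between germs of pairs $(\phi,\alpha)$ and germs of initial data $W^0$. Under it,
$$a^0=\ell^{-2n}\alpha,\qquad h_{ij}\,dy^idy^j=\ell^{-2}\big(|d\theta|^2-|d\phi|^2\big).$$
So the hypotheses of Theorem \ref{cauchy} mean exactly that $\alpha>0$ and $\|d\phi\|<1$.

Let $u\in\cA_1$ and $\theta_0\in\S^{n-1}$. By Lemmas \ref{chart} and \ref{anal}, $W$ has analytic initial values $W^0$, which satisfy the hypotheses of Theorem \ref{cauchy} because $W$ is $\Lambda$-bounded. By the uniqueness part of that theorem, $W$ is analytic in $(t^2,y)$. Hence $U$ is analytic near $(0,\theta_0)$. As $\theta_0$ is arbitrary, \eqref{form} and \eqref{data} hold with $(\phi,\alpha)\in\cA_2$. The same uniqueness statement shows that $(\phi,\alpha)$ determines $u$ near the origin.

Now let $(\phi,\alpha)\in\cA_2$. For each $\theta_0$, Theorem \ref{cauchy} and Lemma \ref{system} provide an analytic $U$ near $(0,\theta_0)$ that satisfies \eqref{data}, and for which \eqref{form} is an elliptic solution. Two of these local solutions agree near every point $(0,\theta)$ of their common domain, by uniqueness in the null chart centered at $(\theta,\phi(\theta))$. By compactness they define an elliptic solution $u$ on a punctured ball. Its singularity is not removable, since $|u(x)|/|x|\to1$.
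\end{proof}

The pair $(\phi,\alpha)$ has an invariant meaning. As $\ep\to0$, the rescaled level sets $\ep^{-1}(M\cap\{\la X,X\ra=\ep^{2n}\})$ converge to
$$\Sigma=\big\{\alpha(\theta)^{-1/(2n)}\,(\theta,\phi(\theta)):\ \theta\in\S^{n-1}\big\}.$$
We call $\Sigma$ the \emph{limit null sphere} of the singularity, after the limit null curve of \cite{GJM2}. In these terms Theorem \ref{main1} reads as follows.

\begin{theorem}
Passing to the limit null sphere is an $O(n,m)$-equivariant bijection between the following two sets:
\begin{enumerate}
\item the germs of maximal graphs in $\R^{n,m}$ with a non-removable isolated singularity at the origin;
\item the real analytic spacelike submanifolds of $\{|x|=|u|>0\}$ that are mapped diffeomorphically onto $\S^{n-1}$ by $(x,u)\mapsto x/|x|$.
\end{enumerate}
\end{theorem}

The \emph{flux} of an isolated singularity is the integral of the outer unit conormal $\mathbf n$ over $M\cap\{r=\rho\}$. It does not depend on $\rho$, because $\Delta X=0$. It vanishes when the singularity is removable. More generally, it vanishes when the divergence form $\Delta X=0$ of \eqref{main} holds weakly across the puncture.

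\begin{corollary}\label{cor}
Let $u$ be an elliptic solution of \eqref{main} on a punctured ball. The following are equivalent:
\begin{enumerate}
\item the singularity is removable;
\item $\liminf_{x\to0}|u(x)|/|x|<1$;
\item the flux vanishes;
\item the scalar curvature of the graph is bounded along some sequence $x_j\to0$.
\end{enumerate}
At a non-removable singularity the flux is timelike, and
$$\lim_{x\to0}\ \la X,X\ra\operatorname{Scal}=\frac{n(n-1)}{2n-1}.$$
\end{corollary}

\begin{proof}
Clearly (1) implies the other conditions. Let the singularity be non-removable. Then (2) fails by Theorem \ref{main1}.

By Lemma \ref{metric}, $\mathbf n=|\nabla r|\,\omega+O(1)$. Moreover, the product of $|\nabla r|$ and the volume element of $\{r=\rho\}$ is comparable to the volume element of $\S^{n-1}$. Letting $\rho\to0$, we see that the flux is the integral of $(\theta,\phi(\theta))$ against a positive density. Since $\phi$ strictly decreases distances, any two distinct vectors of this form have negative inner product. So the flux is timelike, and (3) fails.

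In a null chart $g=t^{2/(n-1)}\hat g$. The metric $\hat g$ is smooth up to $t=0$, where $|dt|_{\hat g}^2=1/(\lambda a)$. The formula for the scalar curvature under a conformal change gives
$$\operatorname{Scal}=\frac n{n-1}\,\frac{1+o(1)}{\lambda a\,v^2t^2}=\frac{n(n-1)}{2n-1}\,\frac{1+o(1)}{f}.$$
In particular (4) fails.
\end{proof}

\begin{examples}\normalfont
If $\phi$ and $\alpha$ are constant, the solution is the Lorentzian catenoid
$$u(x)=\phi\int_0^{|x|}\big(1+(2n-1)\alpha\,\rho^{2n-2}\big)^{-1/2}d\rho,$$
which lies in a Minkowski subspace.

For an example that lies in no proper subspace, take an integer $j\geq2$ and a number $0<\rho<1/j$. The map
$$X(s,\vartheta)=\Big(\sinh s\;e^{i\vartheta};\ \ \frac\rho j\sinh(js)\,e^{ij\vartheta},\ \sqrt{1-\rho^2}\,s\Big)\in\C\times(\C\times\R)=\R^{2,3}$$
is harmonic and conformal, with factor $\sinh^2s-\rho^2\sinh^2(js)$. For small $s>0$ it parametrizes the element of $\cA_1$ with
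$$\phi(\vartheta)=\big(\rho e^{ij\vartheta},\sqrt{1-\rho^2}\big),\qquad \alpha=\tfrac13(1-\rho^2j^2).$$
Its tangent cone already spans $\R^{2,3}$.
\end{examples}

\begin{thebibliography}{GJM2}

\bibitem[An]{An} S. Angenent, Nonlinear analytic semiflows, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990), 91--107.

\bibitem[BG]{BG} M.S. Baouendi, C. Goulaouic, Singular nonlinear Cauchy problems, \emph{J. Differential Equations} 22 (1976), 268--291.

\bibitem[Ba]{Ba} R. Bartnik, Isolated singular points of Lorentzian mean curvature hypersurfaces, \emph{Indiana Univ. Math. J.} 38 (1989), 811--827.

\bibitem[BS]{BS} R. Bartnik, L. Simon, Spacelike hypersurfaces with prescribed boundary values and mean curvature, \emph{Comm. Math. Phys.} 87 (1982), 131--152.

\bibitem[CWZ]{CWZ} H. Chen, Y. Wang, F. Zhou, Maximal hypersurfaces with prescribed light-like cones in Lorentz-Minkowski space, arXiv:2604.07866.

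\bibitem[CY]{CY} S.Y. Cheng, S.T. Yau, Maximal space-like hypersurfaces in the Lorentz-Minkowski spaces, \emph{Ann. of Math.} 104 (1976), 407--419.

\bibitem[Do]{Do} S. Donaldson, Adiabatic limits of co-associative Kovalev-Lefschetz fibrations, in \emph{Algebra, geometry, and physics in the 21st century}, Progr. Math. 324, Birkhäuser, 2017.

\bibitem[Ec]{Ec} K. Ecker, Area maximizing hypersurfaces in Minkowski space having an isolated singularity, \emph{Manuscripta Math.} 56 (1986), 375--397.

\bibitem[EPS]{EPS} J. Escher, J. Prüss, G. Simonett, A new approach to the regularity of solutions for parabolic equations, in \emph{Evolution equations}, Lecture Notes in Pure and Appl. Math. 234, Dekker, 2003.

\bibitem[FLS]{FLS} I. Fernández, F.J. López, R. Souam, The space of complete embedded maximal surfaces with isolated singularities in the 3-dimensional Lorentz-Minkowski space, \emph{Math. Ann.} 332 (2005), 605--643.

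\bibitem[GJM1]{GJM1} J.A. Gálvez, A. Jiménez, P. Mira, A classification of isolated singularities of elliptic Monge-Ampère equations in dimension two, \emph{Comm. Pure Appl. Math.} 68 (2015), 2085--2107.

\bibitem[GJM2]{GJM2} J.A. Gálvez, A. Jiménez, P. Mira, Isolated singularities of the prescribed mean curvature equation in Minkowski 3-space, \emph{Ann. Inst. H. Poincaré Anal. Non Linéaire} 35 (2018), 1631--1644.

\bibitem[GT]{GT} D. Gilbarg, N.S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem[HJW]{HJW} S. Hildebrandt, J. Jost, K.-O. Widman, Harmonic mappings and minimal submanifolds, \emph{Invent. Math.} 62 (1980), 269--298.

\bibitem[HTW]{HTW} G. Huang, L. Tang, X.-J. Wang, Regularity of free boundary for the Monge--Ampère obstacle problem, \emph{Duke Math. J.} 173 (2024), 2259--2313.

\bibitem[Is]{Is} T. Ishihara, Maximal spacelike submanifolds of a pseudo-Riemannian space of constant curvature, \emph{Michigan Math. J.} 35 (1988), 345--352.

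\bibitem[JX]{JX} J. Jost, Y.L. Xin, Some aspects of the global geometry of entire space-like submanifolds, \emph{Results Math.} 40 (2001), 233--245.

\bibitem[Ko]{Ko} O. Kobayashi, Maximal surfaces with conelike singularities, \emph{J. Math. Soc. Japan} 36 (1984), 609--617.

\bibitem[LTW]{LTW} F. Labourie, J. Toulisse, M. Wolf, Plateau problems for maximal surfaces in pseudo-hyperbolic spaces, \emph{Ann. Sci. Éc. Norm. Supér.} 57 (2024).

\bibitem[LO]{LO} H.B. Lawson, R. Osserman, Non-existence, non-uniqueness and irregularity of solutions to the minimal surface system, \emph{Acta Math.} 139 (1977), 1--17.

\bibitem[Li]{Li} Y. Li, Dirichlet problem for maximal graphs of higher codimension, arXiv:1807.11795.

\bibitem[Sa]{Sa} O. Savin, The obstacle problem for Monge Ampere equation, \emph{Calc. Var. Partial Differential Equations} 22 (2005), 303--320.

\bibitem[SST]{SST} A. Seppi, G. Smith, J. Toulisse, On complete maximal submanifolds in pseudo-hyperbolic space, arXiv:2305.15103.

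\end{thebibliography}

\end{document}
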